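\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\begin{document}

\title{Time-periodic Lorentzian wormholes supported by phantom matter with a non-positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider evolving wormholes threaded by an anisotropic phantom fluid with constant state parameters $\omega_r<-1$ and $\omega_l$. The solutions of Cataldo, del Campo, Minning and Salgado require $1+\omega_r+2\omega_l=0$, have infinite mass, and are singular if $\Lambda\le0$. We show that all three restrictions can be removed. For every $\Lambda\le 0$ and every phantom fluid with $1+\omega_r+4\omega_l>0$ we prove that the full Einstein equations have smooth wormhole solutions whose throat oscillates periodically, with small amplitude, for all time. They are causally geodesically complete, always traversable, and asymptotically flat or anti--de Sitter, and their mass is finite for an open set of state parameters. For $\Lambda<0$, $2\omega_l=1+\omega_r$ and $-3<\omega_r<-1$ we also give exact oscillating wormholes of arbitrary amplitude. For $\Lambda>0$ periodic wormholes of this kind do not exist.
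\end{abstract}
\maketitle

\section{Introduction}

A static traversable wormhole needs matter which violates the null energy condition~\cite{MT}. Phantom energy does so with a positive energy density, and its inhomogeneous, anisotropic version has become a standard source for wormholes~\cite{SL}. Many evolving wormholes are obtained by choosing a metric and reading off the matter, and throats can be made to oscillate by placing a thin shell on them~\cite{Kar}. It is harder to fix the matter first and then solve for the geometry. The simplest choice is
\begin{equation}\label{eos}
p_r=\omega_r\rho,\qquad p_l=\omega_l\rho,\qquad \rho>0,\qquad \omega_r<-1,
\end{equation}
for the radial and lateral pressures, with constant state parameters.

Cataldo, del Campo, Minning and Salgado~\cite{CCMS}, extending Ref.~\cite{C08} to $\Lambda\neq0$, solved this problem for metrics whose spatial sections evolve through one scale factor $a(t)$. Their wormholes exist only on the line
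\begin{equation}\label{line}
1+\omega_r+2\omega_l=0 .
\end{equation}
The density $\rho\propto a^{-2}r^{-3-1/\omega_r}$ gives an infinite mass. For $\Lambda\le 0$ every non-constant scale factor vanishes at a finite time, where $\rho$ diverges. Later work treated other dimensions, two fluids and polytropic matter~\cite{later}, again with a single scale factor. Sources for more general separable metrics were studied in Ref.~\cite{Alencar}.

More is known about static solutions. Asymptotically flat ones off the line~(\ref{line}) were found in Ref.~\cite{GGMZ}. Kim and Lee~\cite{KL} classified the case $\Lambda=0$ and found regular wormholes with the matter~(\ref{eos}) only for
\begin{equation}\label{range}
1+\omega_r+4\omega_l>0 .
\end{equation}
For fluids with $\delta p_r/\delta\rho>0$, the linear mode which changes the throat radius was recently found to grow exponentially in a class of static models~\cite{Yousaf}.

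In this paper we construct nonsingular evolving wormholes in the whole region~(\ref{range}), which contains the line~(\ref{line}), for every $\Lambda\le0$. The matter~(\ref{eos}) has $dp_r/d\rho<0$, so its radial dynamics is elliptic. As a result the throat mode oscillates, and its harmonics do not radiate. Periodic solutions then bifurcate from the static one, much as in Dancer's work on semilinear elliptic equations~\cite{Dancer}. To regularize the mode equation at the throat we use a static perturbation, an idea due to Gonz\'alez, Guzm\'an and Sarbach for ghost scalar fields~\cite{GGS}.

The paper is organized as follows. In Sec.~II we reduce the field equations to a free boundary problem. In Sec.~III we construct the solutions. In Sec.~IV we establish their geometric properties and discuss the limits of the result.

\section{Evolving wormholes and the field equations}

In comoving coordinates the general spherically symmetric metric is
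\begin{equation}\label{metric}
ds^2=-N^2dt^2+A^2dx^2+R^2d\Sigma^2 ,
\end{equation}
where $d\Sigma^2$ is the unit sphere and $N,A,R$ depend on $t$ and $x$. A dot will denote $\partial_t$ at fixed $x$. We put $\kappa=8\pi G$, $\lambda=-\Lambda/3$ and
\[
k=-\frac1{\omega_r}\in(0,1),\qquad \gamma=\frac{1-k}2,\qquad \sigma=2k\omega_l,\qquad s=\sigma-\gamma ,
\]
so that~(\ref{range}) reads $s>0$. We define $U,\Gamma,q$ and the mass function $m$ by
\begin{equation}\label{def}
U=\frac{\dot R}N,\qquad \Gamma=\frac{R_x}A,\qquad q=-\kappa p_rR^2,\qquad
\Gamma^2=1-\frac{2m}R+\lambda R^2+U^2 .
\end{equation}
Where $\Gamma>0$ we may use $(t,R)$ as coordinates. Then $A\,dx=(dR-NU\,dt)/\Gamma$, and the dot becomes $\partial_t+NU\partial_R$. The field equations take the Misner--Sharp form~\cite{MS}
\begin{gather}
\partial_Rm=\tfrac12kq,\qquad \dot m=\tfrac12qNU,\label{mass}\\
\dot U=\Gamma^2\partial_RN-N\Big(\frac m{R^2}+\lambda R-\frac q{2R}\Big),\label{acc}\\
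q=N^{-2\gamma}R^{-\sigma}.\label{euler}
\end{gather}
The last one is the integrated radial conservation law, in which a function of $t$ has been absorbed into the time coordinate.

These equations imply all the Einstein equations where $\Gamma>0$. Indeed, Eq.~(\ref{acc}) fixes the radial pressure, the second of Eqs.~(\ref{mass}) then makes the energy flux vanish, and the first gives $\kappa\rho R^2=kq$. The Bianchi identity and Eq.~(\ref{euler}) finally give $\kappa p_lR^2=\sigma q/2$.

We shall look for mirror symmetric wormholes, so we work outside a throat $R=R_0(t)$ on which
\begin{equation}\label{bc}
\Gamma^2=0,\qquad dR_0/dt=NU .
\end{equation}
Given the first of Eqs.~(\ref{mass}), the second says $\partial_tm|_R=\gamma qNU$. By Eq.~(\ref{euler}), the $R$-derivative of this relation is
\begin{equation}\label{cont}
N\partial_RU=\Theta,\qquad \Theta\equiv\sigma NU/R-k\dot N/N .
\end{equation}
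On the throat, $\dot m=\frac12qNU$ follows by differentiating $2m=R(1+\lambda R^2+U^2)$ and using Eq.~(\ref{acc}). It is therefore enough to solve Eqs.~(\ref{acc}) and~(\ref{cont}) for $N$ and $U$, with $q$, $m$ and $R_0$ determined by Eqs.~(\ref{euler}), (\ref{bc}) and $\partial_Rm=kq/2$.

\section{Wormhole solutions}

\subsection{The case $2\omega_l=1+\omega_r$: exact oscillating wormholes}

Let us first exchange the roles of time and radius in the ansatz of Ref.~\cite{CCMS}. For $\lambda=l^{-2}>0$ we take
\begin{equation}\label{exact}
ds^2=dx^2+\cosh^2(x/l)\,\big[-dt^2+a(t)^2d\Sigma^2\big].
\end{equation}
Here $U=\dot a$, $\Gamma=(a/l)\sinh(x/l)$ and $2m/R=1+\lambda a^2+\dot a^2$. Equations~(\ref{mass}) give
\begin{equation}\label{friedmann}
kq=1+\lambda a^2+\dot a^2=C\,a^{-1-\omega_r},
\end{equation}
and Eq.~(\ref{acc}) is the second order equation with this first integral. Equation~(\ref{euler}) holds, up to the free function of $t$, if $\sigma=-2\gamma$, that is $2\omega_l=1+\omega_r$.

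For $-3<\omega_r<-1$ the function $(1+\lambda a^2)a^{1+\omega_r}$ has a single critical point and diverges at $a=0$ and $a=\infty$. Thus every $C$ above its minimum gives a positive, non-constant, periodic $a(t)$. For example, for $\omega_r=-2$ and $\omega_l=-1/2$,
\[
a(t)=l\,\big[\cosh\vartheta+\sinh\vartheta\,\cos(t/l)\big],
\]
and the throat radius varies by the arbitrary factor $e^{2\vartheta}$.

\subsection{The case $1+\omega_r+4\omega_l>0$}

Our main result is the following. We call an end asymptotically flat if its metric tends to the Minkowski metric in the coordinates $(t,R)$, after a constant rescaling of $t$.

\medskip\noindent{\bf Theorem.} {\it Let $\omega_r<-1$ and $1+\omega_r+4\omega_l>0$. There is $\lambda_*(\omega_r,\omega_l)>0$ such that, for all $\Lambda\le0$ and $r_0>0$ with $|\Lambda|r_0^2<3\lambda_*$, and all sufficiently small $\varepsilon\neq0$, the Einstein equations with the matter~(\ref{eos}) have a smooth solution~(\ref{metric}) on $\mathbb R^2\times S^2$ with these properties.

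(i) It is even in $x$, periodic in $t$ with some frequency $\Omega$, and not stationary. On each slice the only critical point of $R$ is a nondegenerate minimum at $x=0$, of radius $r_0[1+\varepsilon\cos\Omega t+O(\varepsilon^2)]$.

(ii) The curvature is bounded in the fluid frame, all timelike and null geodesics are complete, and light from any event reaches both ends.

(iii) The ends are asymptotically flat if $\Lambda=0$ and anti--de Sitter if $\Lambda<0$. The mass $\lim_{R\to\infty}m$ is finite exactly when $\omega_l>-\omega_r/2$ in the first case and $\omega_l>1/2$ in the second, and it is then constant in time.}

\medskip
The proof occupies the rest of this section and the first part of Sec.~IV. By scaling we set $r_0=1$, and we take $0\le\lambda\le1$. We put $\delta=\frac14\min(s,1)$, and $f\asymp g$ means that $f/g$ lies between two positive constants.

\subsection{The static background}

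Let $N_0,q_0,m_0$ and $F=\Gamma^2$ describe a static solution as functions of $r=R\ge1$, with a prime for $d/dr$. With $L=1+3\lambda r^2$ and $\eta=(L-q_0)/F$ the equations are
\begin{equation}\label{static}
(rF)'=L-kq_0,\qquad rq_0'=-(\gamma\eta+s)q_0,\qquad 2rN_0'/N_0=\eta-1 .
\end{equation}
They imply $(\ln(N_0/\sqrt F))'=-\gamma q_0/(rF)$.

Writing $z=r-1$, $rF=zf_1$ and $L-q_0=zf_2$, we obtain
\[
zf_1'=L-kq_0-f_1,\qquad zf_2'=L'+q_0(\gamma f_2/f_1+s/r)-f_2 .
\]
At $z=0$ the right sides vanish for $f_1=2\gamma L$ and $f_2=2(L'+sL)>0$, and their Jacobian has eigenvalues $-1$ and $-1/2$. Since neither is a positive integer, the Briot--Bouquet theorem gives a unique analytic solution with these initial values, analytic also in $\lambda$.

As long as $\eta>0$, the function $q_0$ decreases, $L-q_0$ increases and $(rF)'\ge2\gamma L$. So the solution exists for all $r\geq1$, with $\eta>0$. For $r\ge2$, uniformly in $\lambda$,
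\begin{equation}\label{bounds}
F\ge\gamma(1+\lambda r^2),\qquad \eta\le3/\gamma,\qquad q_0=O(r^{-2\delta}),\qquad m_0=O(r^{1-2\delta}).
\end{equation}
Inserting this in Eqs.~(\ref{static}) we find, for some $c_0>0$,
\begin{equation}\label{asym}
\begin{array}{lll}
N_0=c_0+O(r^{-2\delta}),&\quad q_0\asymp r^{-\sigma}&\quad(\lambda=0),\\
N_0=c_0r+O(r^{-1}),&\quad q_0\asymp r^{k-\sigma-1}&\quad(\lambda>0).
\end{array}
\end{equation}
By the same equations these estimates may be differentiated.

We shall also use the optical coordinate $y=\int_1^r dr/(N_0\sqrt F)$. Its range is $[0,y_\infty)$, with $y_\infty$ finite exactly when $\lambda>0$. Near $y=0$, $r$ is even and $\sqrt F$ is odd, and both are analytic. Finally we put $\zeta=1-1/r$, so that $F\asymp\zeta N_0^2$, and we define
\begin{gather*}
\D=N_0\partial_r,\qquad Hg=\frac{(q_0N_0g)'}{q_0}=\D g+\beta g,\qquad \beta=kN_0'-\frac{\sigma N_0}r,\\
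K\nu=F^{3/2}\Big(\frac{N_0\nu}{\sqrt F}\Big)'=F\D\nu-\frac{\gamma q_0N_0}{r}\,\nu .
\end{gather*}

Let $\nu$ and $M$ be the perturbations of $\ln N$ and $m$ at fixed $R$, and $\xi$ that of $R_0$. The linearized forms of Eqs.~(\ref{cont}) and~(\ref{acc}), with sources $f$ and $g$, are
\begin{equation}\label{lin}
k\nu_t+HU=f,\qquad U_t-K\nu+\frac{N_0\eta}{r^2}M=g,
\end{equation}
where
\begin{equation}\label{linM}
M'=-k\gamma q_0\nu,\qquad M(1)=\gamma q_0(1)\xi,\qquad \xi_t=N_0U|_{r=1}.
\end{equation}

For static perturbations without sources, the system for $(\nu,M)$ has a regular singular point at $r=1$ with exponents $0$ and $1/2$. Let $(\nu_*,M_*)$ be its analytic solution with $M_*(1)=\gamma$. On compact intervals it depends continuously on $\lambda$. For $\lambda=0$ it is generated by scaling, so that
\[
M_*=m_0-rm_0',\qquad \nu_*=-\frac{\gamma\eta+s}{2\gamma}\le-\frac s{2\gamma}.
\]
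For $r\ge2$ the bounds~(\ref{bounds}) give, uniformly in $\lambda$,
\begin{equation}\label{gron}
|\nu_*'|\le Cr^{-1-2\delta}\Big(|M_*(2)|+\sup_{[2,r]}|\nu_*|\Big).
\end{equation}
By Gronwall's inequality $\nu_*$ is bounded and $\nu_*'=O(r^{-1-2\delta})$, again uniformly. Thus $\nu_*$ is continuous in $\lambda$ in the supremum norm on $[1,\infty)$. We fix $\lambda_*\leq1$ so that $\sup\nu_*<0$ for $\lambda<\lambda_*$. Then
\begin{equation}\label{pos}
M_*>0,\qquad M_*'\asymp q_0 .
\end{equation}
This is the only place where the smallness of $|\Lambda|r_0^2$ is needed.

\subsection{The nonlinear periodic problem}

Let $\tau=\Omega t$. We denote by $W$ the Banach algebra of real functions $h=\sum h_n(r)e^{in\tau}$ with continuous coefficients and finite norm $\sum e^{|n|}\sup_{r\ge1}|h_n|$. With the weight $\varpi$ of Table~\ref{tab} we define
\[
Y=\{h:\varpi h\in W\},\qquad B=\{h\in W:\D h\in Y\}.
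\]
The table also defines $Z$, and $Z_0$ consists of the elements of $Z$ which vanish at $r=1$. All spaces carry their natural sum norms.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
Case & $\varpi$ & $Z$ & Condition on $\nu_n$, $n\ne0$\\ \hline
$\lambda=0$ & $r^{1+\delta}$ & $B\cap Y$ & $\nu_n(\infty)=0$\\
$\lambda>0,\ \sigma<k$ & $1$ & $B$ & $\nu_n(\infty)=0$\\
$\lambda>0,\ \sigma=k$ & $r^{\delta}$ & $B$ & $\nu_n(\infty)=0$\\
$\lambda>0,\ \sigma>k$ (free case) & $1$ & $B$ & none\\ \hline
\end{tabular}
\caption{Weights and conditions at infinity.\label{tab}}
\end{table}

Here $B$ is a Banach algebra, $Y$ is an ideal of $W$, and $Z$ is an ideal of $B$. By~(\ref{asym}), $N_0'$, $N_0/r$, $\eta$ and $\beta$ belong to $B$, and $\beta Z\subset Y$. If $h\in B$ vanishes at $r=1$ and $J\in Z_0$, then
\begin{equation}\label{prod}
h/\zeta\in W,\qquad J/F\in Y,\qquad hJ/F\in Z,
\end{equation}
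with the corresponding norm bounds. The first two follow from the mean value theorem. The third follows from
\[
\D(hJ/F)=(\D h-h\,\D F/F)\,J/F+(h/F)\,\D J,
\]
because $\zeta\D F/F$ is bounded.

Let $X$ be the Banach space of pairs $(\nu,U)$, with $\nu$ even and $U$ odd in $\tau$, which obey the last column of the table and
\[
\nu\in B,\qquad \nu_{\tau\tau}\in Y,\qquad \zeta\D\nu_\tau\in Y,\qquad J\equiv F\D\nu\in Z_0,\qquad U_\tau\in Z .
\]
Let $\tilde X$ consist of pairs $(f,g)$ with $f$ odd, $f_\tau\in Y$, $g$ even and $g\in Z$.

Given a small element of $X$, we set $N=N_0(r)e^\nu$ and let $\xi(\tau)$ be the primitive of $\Omega^{-1}NU|_{r=1}$ with zero mean. We place the throat at $r=1$ by writing
\[
R=r+\chi(r)\,\xi(\tau),
\]
where $\chi$ is smooth, equals $1$ near $r=1$, and vanishes for $r\ge2$. We define $q$ by Eq.~(\ref{euler}), $m$ by
\[
m=\tfrac12R(1+\lambda R^2+U^2)\big|_{r=1}+\tfrac k2\int_1^rqR_r\,dr,
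\]
and $\Gamma^2$ by Eq.~(\ref{def}). The conditions~(\ref{bc}) now hold identically. The dot becomes $\Omega\partial_\tau+w\D$, where
\[
w=\frac{NU-\Omega R_\tau}{N_0R_r},\qquad
\Theta=\frac{\sigma NU}R-kN_0'w-k(\Omega\nu_\tau+w\D\nu).
\]
Equations~(\ref{cont}) and~(\ref{acc}) are equivalent to $\mathcal F_1=\mathcal F_2=0$, with
\begin{align*}
\mathcal F_1&=e^\nu\D U/R_r-\Theta,\\
\mathcal F_2&=\Omega U_\tau+e^{-\nu}R_rw\Theta-\frac{e^\nu\Gamma^2}{R_rF}J
-N\Big(\frac{\Gamma^2N_0'}{N_0R_r}-\frac m{R^2}-\lambda R+\frac q{2R}\Big).
\end{align*}

Let us check that $\mathcal F=(\mathcal F_1,\mathcal F_2)$ takes values in $\tilde X$. We have $w\in Z_0$ and $w_\tau\in W$. Also $\Gamma^2-F$ belongs to $B$ and vanishes at $r=1$. For $r\ge2$ the first two terms of $\Theta$ add up to $-\beta e^\nu U$. The remaining delicate terms are controlled by~(\ref{prod}) through
\begin{gather*}
(w\D\nu)_\tau=w_\tau\D\nu+(w/\zeta)\,\zeta\D\nu_\tau,\qquad
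\D(w\nu_\tau)=\nu_\tau\D w+(w/\zeta)\,\zeta\D\nu_\tau,\\
w\D\nu=wJ/F,\qquad \Gamma^2J/F=J+(\Gamma^2-F)J/F .
\end{gather*}
Lastly, for $r\ge2$ the final term of $\mathcal F_2$ equals
\[
-e^\nu\big[N_0'U^2-N_0\eta(m-m_0)/r^2+N_0(q-q_0)/(2r)\big],
\]
which lies in $Z$ by~(\ref{bounds}). Only bounded multilinear maps and convergent power series occur. Hence $\mathcal F$ is analytic near $\{0\}\times\{\Omega>0\}$, and $\mathcal F(0,\Omega)=0$.

The substitution $\nu\mapsto\nu-\chi\xi N_0'/N_0$, with $\xi$ linearized, is an automorphism of $X$ depending analytically on $\Omega$. It passes to perturbations at fixed $R$. After it, the derivative $\mathbb L_\Omega$ of $\mathcal F$ at zero is given by Eqs.~(\ref{lin}) and~(\ref{linM}), with $\xi$ of zero mean.

\subsection{The linearized operator}

We now show that $\mathbb L_\Omega:X\to\tilde X$ is Fredholm of index zero. It acts separately on each Fourier mode. With $P=q_0N_0^2$, Eqs.~(\ref{static}) give
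\begin{equation}\label{HK}
HK=\mathcal L+c,\qquad
\mathcal L\nu=\frac{(P\nu_y)_y}{P}=HJ-\frac{\gamma q_0N_0}{r}\D\nu,\qquad
c=-\gamma H\Big(\frac{q_0N_0}r\Big).
\end{equation}
The coefficients are regular at $y=0$, and $c\to0$ at infinity. Since $J=\sqrt F\,\nu_y$, the condition $J\in Z_0$ means near the throat that $\nu$ is $C^2$ in $y$ with $\nu_y(0)=0$.

\emph{The mode $n=0$.} Here $U=0$ and $M(1)=0$. The second of Eqs.~(\ref{lin}) is equivalent to its value at $r=1$, which fixes $\nu(1)$, together with its image under $H$. The latter is a regular linear system in $y$ for $(\nu,\nu_y,M)$, and all its initial values are known. So there is a unique solution. The source adds $O(r^{-1-\delta})$ to the estimate~(\ref{gron}). Thus $\nu$ is bounded, $M=O(r^{1-2\delta})$, and the equation itself gives $J\in Z_0$. This block is invertible.

\emph{A scalar estimate.} Fix $E_1>0$. We claim that for $E\ge E_1$ and $h(r)\in Y$ the equation $(\mathcal L-E)\nu=h$ has a unique solution with $\nu\in Y$, $J\in Z_0$ and the condition of Table~\ref{tab}, and that
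\begin{equation}\label{est}
E\|\nu\|_Y+\sqrt E\,\|\zeta\D\nu\|_Y+\|J\|_Z\le C\|h\|_Y
\end{equation}
with $C$ independent of $E$.

To see this, write $\varpi=r^d$ and put $\Phi=(r+r_1)^{-d}$. For large $r_1$ we have $\mathcal L\Phi\le E_1\Phi/2$. This is trivial if $d=0$. For $\lambda=0$ it holds because $\mathcal L$ has bounded coefficients in the variable $r$. For $\lambda>0$ and $\sigma=k$ the same is true on compact sets, while $\mathcal L=N_0^2F[\partial_r^2+(3+o(1))r^{-1}\partial_r]$ gives $\mathcal L\Phi<0$ beyond a radius independent of $r_1$.

Now take $\|h\|_Y=1$ and solve the equation on $[0,y_1]$ with $\nu_y(0)=0$. At $y_1$ impose $\nu_y=0$ in the free case and $\nu=0$ otherwise. The maximum principle, with the barrier $\Phi$, gives $E|\nu|+|\mathcal L\nu|\le C/\varpi$.

If $\lambda=0$, then $P_y/P$ is bounded, and interpolation gives $\sqrt E|\nu_y|+|\nu_{yy}|\le C/\varpi$. If $\lambda>0$, then $P\asymp r^{1+k-\sigma}$ and $dy\asymp dr/r^2$ at large $r$. We integrate $(P\nu_y)_y=P\mathcal L\nu$, from $y_1$ in the free case and from $0$ otherwise, and obtain $|\nu_y|\le C/r$. As $P_y/P=O(r)$, it follows that $|\nu_{yy}|\le C$, and by interpolation $\sqrt E|\nu_y|\le C$.

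These bounds let us pass to the limit $y_1\to y_\infty$ along a subsequence, keeping the condition at infinity. They give~(\ref{est}), with $\D J$ read off from Eq.~(\ref{HK}). As for uniqueness, a homogeneous solution with $\nu(0)>0$ has $\nu$ and $P\nu_y$ positive and increasing for $y>0$. This contradicts $\nu(\infty)=0$. In the free case it contradicts $P\nu_y=PJ/\sqrt F\to0$.

\emph{The modes $n\ge1$.} For $(\nu\cos n\tau,U\sin n\tau)$ and $\mu=n\Omega$, Eqs.~(\ref{lin}) become
\begin{equation}\label{mode}
HU-k\mu\nu=f,\qquad \mu U-K\nu+\frac{N_0\eta}{r^2}M=g,\qquad
M=-\frac{\gamma q_0N_0U}{\mu}\Big|_{r=1}-k\gamma\int_1^rq_0\nu\,dr .
\end{equation}
Let us omit the term with $M$ and add $-c\nu/\mu$ to the left side of the first equation. The modified system is equivalent to
\[
(\mathcal L-k\mu^2)\nu=\mu f-Hg,\qquad \mu U=g+K\nu .
\]
By~(\ref{est}) it is invertible, uniformly in $n$, in the norms of $X$ and $\tilde X$. The two modifications have operator norm $O(\mu^{-2})$. They are compact on each mode by the Arzel\`a--Ascoli theorem, since $c\to0$ and the term with $M$ decays faster than required by a factor $r^{-\delta}$. Therefore every block has index zero, and all but finitely many are uniformly invertible. This proves the Fredholm property.

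\subsection{The oscillating mode and its nonlinear continuation}

Let $f=g=0$ in Eqs.~(\ref{mode}), and put $E=k\mu^2$. The first equation gives $U=-\mu M/(\gamma q_0N_0)$, and we are left with
\begin{equation}\label{kernel}
M'=-k\gamma q_0\nu,\qquad K\nu=\Big(\frac{N_0\eta}{r^2}-\frac{E}{k\gamma q_0N_0}\Big)M .
\end{equation}
Using~(\ref{pos}) we introduce
\[
Q=\frac M{M_*},\qquad \Pi=\frac{k\gamma N_0}{\sqrt F}(M\nu_*-M_*\nu),\qquad \varphi=\frac{\sqrt{q_0F}}{M_*}.
\]
Then Eqs.~(\ref{kernel}) take the form
\begin{equation}\label{QP}
Q_y=\varphi^2\Pi,\qquad \Pi_y=EQ/\varphi^2 .
\end{equation}
Equivalently, $\psi=\varphi\Pi=k\gamma N_0\sqrt{q_0}\,(Q\nu_*-\nu)$ satisfies
\begin{equation}\label{schr}
\psi_{yy}=(\varphi_{yy}/\varphi+E)\psi,\qquad EQ=\varphi\psi_y-\varphi_y\psi .
\end{equation}
The function $\varphi$ is odd in $y$ with a simple zero, so this equation is regular at the throat. The admissible solutions are the even ones, which we normalize by $\psi(0)=1$. Then $\Pi>0>Q$ for small $y>0$. Note also that by~(\ref{pos}), for $r\ge2$,
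\[
I(y)\equiv\int_y^{y_\infty}\varphi^2dy\le C\int_r^\infty\frac{M_*'}{M_*^2}\,dr\le\frac C{M_*}.
\]

\emph{Existence of the frequency.} Let $S_+$ (respectively $S_-$) be the set of $E>0$ for which $Q$ and $\Pi$ are both positive (both negative) at some point. By Eqs.~(\ref{QP}) these signs then persist and $|Q|$ increases. The two sets are open and disjoint, and for $E$ outside both we have $\Pi>0>Q$ everywhere. Large $E$ belong to $S_+$, since $\psi>0$ and $\psi_y/\psi\to\infty$ at any fixed $y>0$ as $E\to\infty$.

Suppose that at some $y_0$
\begin{equation}\label{crit}
\Pi(y_0)>0,\qquad Q(y_0)+\Pi(y_0)I(y_0)<0 .
\end{equation}
Since $\Pi$ decreases while $Q<0$, the function $Q$ never reaches zero, and so $E\notin S_+$. Condition~(\ref{crit}) holds for a fixed small $y_0$ and all small $E$, because $EQ(y_0)\to-\varphi_y(0)<0$ as $E\to0$.

Thus $E_*=\inf S_+$ is positive and lies in neither set. For $E=E_*$ the function $Q$ increases to a limit. If this limit were negative, (\ref{crit}) would hold at a large $y_0$ for $E_*$ and all nearby $E$, contrary to the definition of $E_*$. Hence $Q\to0$. Moreover $|Q|\le\Pi I$, so $M$ is bounded.

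\emph{This mode belongs to $X$.} If $\lambda=0$, the coefficients of the second order equation for $M$ tend to those of $M_{yy}=E_*M$. A bounded solution therefore decays exponentially together with its derivatives.

Let $\lambda>0$. If $\sigma\le k$, then $U$ is bounded because $q_0N_0\asymp r^{k-\sigma}$. If $\sigma>k$, then $M_*$ is bounded and $M\to0$. Two integrations of Eqs.~(\ref{kernel}) improve $M=O(r^{-j})$ to $M=O(r^{k-\sigma}+r^{-j-1})$, so after finitely many steps $U$ is again bounded. In either case $K\nu$ is bounded, which gives $\nu=\nu(\infty)+O(r^{-2})$. For $\sigma\le k$ the function $q_0$ is not integrable, so the boundedness of $M$ forces $\nu(\infty)=0$. Equations~(\ref{mode}) now give $U\in Z$ and $J\in Z_0$.

\emph{Uniqueness.} Every solution in $X$ has $Q\to0$. For $\lambda=0$ and in the free case this holds because $M=-\gamma q_0N_0U/\mu\to0$. In the other cases $\nu\to0$ and $M_*\to\infty$, and we apply l'H\^opital's rule. In particular $E\notin S_\pm$, so $\Pi$ is positive and decreasing. For two such values $E_a,E_b$ the Wronskian
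\[
\psi_a\psi_{b,y}-\psi_b\psi_{a,y}=E_b\Pi_aQ_b-E_a\Pi_bQ_a
\]
vanishes at both ends and has derivative $(E_b-E_a)\psi_a\psi_b$. Since $\psi_a\psi_b>0$, we get $E_a=E_b$. Thus for $\Omega_0=\sqrt{E_*/k}$ the kernel of $\mathbb L_{\Omega_0}$ is spanned by a single element $\mathbf x_1$, with $n=1$. Its throat displacement is nonzero because $Q\ne0$ at $y=0$, and we rescale it so that $\xi=\cos\tau$.

\emph{Transversality.} Suppose that $\mathbb L_{\Omega_0}\hat{\mathbf x}+\partial_\Omega\mathbb L_{\Omega_0}\mathbf x_1=0$ for some $\hat{\mathbf x}\in X$, which we may take with $n=1$. Then $\mathbf x_1+\epsilon\hat{\mathbf x}$ solves the homogeneous Eqs.~(\ref{mode}) with $\mu=\Omega_0+\epsilon$ to first order in $\epsilon$. Denote the first order terms by hats, so that $\hat E=2k\Omega_0$. Equations~(\ref{QP}) and~(\ref{schr}) give
\[
(\psi\hat\psi_y-\hat\psi\psi_y)_y=\hat E\psi^2,\qquad
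\psi\hat\psi_y-\hat\psi\psi_y=\Pi(E_*\hat Q+\hat EQ)-E_*\hat\Pi Q .
\]
This Wronskian vanishes at $y=0$. As before $\hat Q\to0$. Also $\hat\Pi Q=k\gamma N_0F^{-1/2}(\hat Q\nu_*-\hat\nu)M\to0$, since $\hat\nu$ and $M$ are bounded and one of them tends to zero. So $\int\psi^2dy=0$, which is impossible.

The Crandall--Rabinowitz theorem~\cite{CR} concerns a smooth map between Banach spaces with $\mathcal F(0,\Omega)=0$. It states that if $\mathbb L_{\Omega_0}$ has kernel $\mathbb R\mathbf x_1$, and a range of codimension one which does not contain $\partial_\Omega\mathbb L_{\Omega_0}\mathbf x_1$, then $\mathcal F$ has a curve of zeros
\begin{equation}\label{branch}
\mathbf x=\varepsilon\mathbf x_1+O(\varepsilon^2),\qquad \Omega=\Omega_0+O(\varepsilon).
\end{equation}
All these hypotheses have been verified. By~(\ref{prod}) the solutions~(\ref{branch}) have $\Gamma^2=F\,[1+O(\varepsilon)]$ uniformly, so $\Gamma^2>0$ outside the throat.

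\section{Geometric properties and discussion}

Let us first show that two copies of the solution join smoothly. Let $\mathcal G$ be the class of smooth functions of $r$, $\tau$ and finitely many $\tau$-derivatives of
\[
\nu,\quad U,\quad m,\quad \nu_r,\quad w/z,\quad \Gamma^2/z\qquad(z=r-1).
\]
Owing to the weight $e^{|n|}$, all its members are continuous up to $r=1$. The definition of $m$ and the equation $\mathcal F_1=0$ give $m_r,U_r\in\mathcal G$, and hence $w_r,(\Gamma^2)_r\in\mathcal G$. The equation $\mathcal F_2=0$ has the form $\mathcal S\nu_r=\mathcal R$. Here $\mathcal R$ and $\mathcal S=N\Gamma^2/R_r+kN_0e^{-\nu}R_rw^2$ are smooth functions of $r,\tau,\nu,\nu_\tau,U,U_\tau,m$, and $\mathcal S/z\in\mathcal G$ is positive. Thus
\[
z\nu_{rr}=\frac{\partial_r\mathcal R-\nu_r\partial_r\mathcal S}{\mathcal S/z}\in\mathcal G .
\]
Since $z\partial_r(h/z)=h_r-h/z$, the class $\mathcal G$ is closed under $z\partial_r$, and so under the dot. In particular the solution is smooth for $r>1$, where it satisfies the Einstein equations by Sec.~II.

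The fluid lines obey $dr/dt=N_0w=O(r-1)$, so they exist for all time and do not cross the throat. They are periodic, because $w$ is odd and periodic in $t$. We label them by $x$, with $x=0$ on the throat and $dx=N^kR^{-\sigma}dR/\Gamma$ at $t=0$. The absence of energy flux gives $\dot A/A=N\partial_RU=\Theta$, so $A=N^{-k}R^\sigma$ at all times.

Let $\alpha=\Gamma\partial_R\ln N$ be the acceleration of the fluid. We extend $N,R,U$ as even functions of $x$, and $\Gamma,\alpha\in\sqrt z\,\mathcal G$ as odd functions. These five functions and all their time derivatives are continuous across $x=0$. For $x\ne0$ the Einstein equations give
\begin{gather*}
R_x=A\Gamma,\qquad N_x=AN\alpha,\qquad U_x=\frac{\Gamma\dot A}N,\qquad
\Gamma_x=\frac{U\dot A}N+A\Big(\frac m{R^2}+\lambda R-\frac{kq}{2R}\Big),\\
(N\alpha)_x=\partial_t\Big(\frac{\dot A}N\Big)-NA\Big[\frac{2m}{R^3}-\lambda-\frac{(1+k+\sigma)q}{2R^2}\Big].
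\end{gather*}
The right sides are smooth in the five functions and their time derivatives. By induction the metric is $C^\infty$ across the throat, so there is no thin shell. At $x=0$ we have $R_{xx}=\frac12A^2\partial_R\Gamma^2>0$, which is the flaring out condition.

The time dependence is not a coordinate effect. The eigenvalues $-\rho,p_r,p_l$ are distinct, so any Killing field projects to a Killing field of the $(t,x)$ plane which preserves $R$ and the fluid frame. For small $\varepsilon\neq0$ the function $R$ has a nondegenerate critical point at $t=x=0$. The projection vanishes there and, as it preserves a frame, it vanishes everywhere. This proves (i).

Let us now consider the ends. The curvature components in the fluid frame are linear combinations of $\lambda$, $m/R^3$ and $q/R^2$. They are bounded, and they tend to those of flat or anti--de Sitter space. For $\lambda=0$ we have $N\to{\rm const}$, $U\to0$ and $\Gamma^2\to1$. For $\lambda>0$ the function $U$ is bounded, $\Gamma^2/R^2\to\lambda$, and $N/R$ tends to a positive function of $t$ which can be absorbed into the time coordinate. Since $q\asymp q_0$, Eq.~(\ref{asym}) shows that the mass is finite exactly for $\sigma>1$ and $\sigma>k$ respectively. It is then constant, because $\partial_tm|_R=\gamma qNU\to0$. This proves (iii).

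Next we consider a traveller or a light ray with radial velocity $v$ relative to the fluid. With $y$ extended as an odd function of $x$ we have, uniformly,
\[
dy/dt=v+O(\varepsilon).
\]
So radial light rays from any event reach both ends, and there is no event horizon. For a causal geodesic let $u$ be the affine parameter, $\mathcal E=N\,dt/du$ the energy measured by the fluid, $j$ the angular momentum, and $v_\perp=j/(R\mathcal E)$. Then $1-v^2=O(\mathcal E^{-2})$, and the geodesic equation gives
\begin{equation}\label{geo}
\frac d{du}\frac1{\mathcal E}=\alpha v+\frac{\dot A}{NA}v^2+\frac URv_\perp^2,\qquad
\frac d{dt}\ln(N\mathcal E)=\frac{\dot N}N-\frac{\dot A}Av^2-\frac{\dot R}Rv_\perp^2 .
\end{equation}

Suppose the geodesic ends at a finite $u$. The right side of the first equation is bounded, so $1/\mathcal E$ has a limit. If this limit were positive, $dt/du$ and $d\ln R/du$ would be bounded, the tangent vector would stay in a compact set, and the geodesic could be continued. Hence $\mathcal E\to\infty$ and $|v|\to1$, so eventually $y$ is monotonic with $|dy/dt|\ge1/2$. The right side of the second equation is $O(r^{-1-\delta})$ for $\lambda=0$. For $\lambda>0$ it is bounded, and $y$ has a finite range. In both cases it is integrable along the geodesic, so $N\mathcal E$ stays bounded. This is a contradiction, since $N$ is bounded away from zero. We have proved (ii), and with it the Theorem.

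The same argument, with $dy=dx/\cosh(x/l)$, shows that the exact wormholes~(\ref{exact}) are causally geodesically complete and always traversable.

The sign of $\Lambda$ in the Theorem cannot be reversed. Consider any solution~(\ref{metric}) which is periodic in $t$, with $\rho\ge0$ and $R_x\ge0$ for $x\ge0$. Then $m\ge m_-\equiv\min_tm(t,0)$. When a fluid line attains its largest radius we have $U=0$, and Eq.~(\ref{def}) gives
\[
\Lambda R^2/3\le1-2m_-/R .
\]
For $\Lambda>0$ this bounds $R$ independently of $x$, so the wormhole cannot open into an asymptotic region with $R\to\infty$. For positive $\Lambda$ we therefore add no solutions to the expanding ones of Ref.~\cite{CCMS}.

As in that work, $\rho>0$ and the null energy condition is violated. The tidal constraints, however, can now be met at all times. For fixed state parameters, $\Lambda r_0^2$ and $\varepsilon$, the curvature is $O(r_0^{-2})$ throughout the spacetime, so a sufficiently large throat keeps the tidal forces on a traveller of given speed below any prescribed bound.

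Finally, we point out what has not been shown. In the region~(\ref{range}) the amplitude is small, and for $\Lambda<0$ the throat is small compared with the anti--de Sitter radius. For $\Lambda=0$ this region is the whole range in which Ref.~\cite{KL} finds regular static wormholes of positive density, but we have not excluded periodic ones outside it. We also make no claim of stability. The ellipticity which produces these solutions makes short wavelength perturbations grow, as it does for any configuration of the matter~(\ref{eos}).

\end{document}
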